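\documentclass[showkeys,nofootinbib,prd]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Horizon topology in black to white hole transitions without energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on any asymptotically flat slice of a black to white hole transition the outermost generalized apparent horizon, which encloses both the black and the white apparent horizon, is a union of spheres. No energy condition, field equation or symmetry is assumed. The white apparent horizon alone can have any genus. We determine the sharp threshold of energy condition violation for each genus, and find that it is zero for the torus. We also construct a globally hyperbolic metric on $\R^4$ in which a Kerr black hole is succeeded by a white hole with any prescribed orientable horizon topology.
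\end{abstract}

\keywords{Black holes; White holes; Horizon topology}

\maketitle

\section{Introduction}
\label{sec:intro}
Quantum gravity may end the life of a black hole (BH) by turning it into a white hole (WH) \cite{planck,HR}. Several metrics describing this process are available \cite{HR,BCG,RR,HRS,BLV}. They are spherically symmetric, so the topology of their horizons is fixed from the start. Villani \cite{villani} recently asked what the topology is in general. He argued that the sign reversal of the expansion in Hawking's topology theorem \cite{hawk} leads to a toroidal WH, giving the sequence $S^2\to T^2\to\varnothing$, and he described the first step by a Lorentzian cobordism obtained through surgery.

That argument cannot force a torus. The time-reversed Kerr spacetime has a spherical horizon, and the dominant energy condition (DEC) is invariant under time reversal. The classical theorems do not settle the question either. Hawking's theorem and its extensions \cite{GS,gall1,gall2} assume the DEC, and those based on topological censorship \cite{CW,JV} assume a form of the null energy condition. A BH to WH transition violates the null energy condition already in spherical symmetry \cite{BLV}. One therefore needs a topology theorem which uses no energy condition and which allows a horizon to be partly black and partly white.

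Here we prove such a theorem and determine its limits. Since a regular transition need not have an event horizon, we work with the horizons of spacelike slices. Our results are the following.
\begin{enumerate}
\item The outermost generalized apparent horizon of Bray and Khuri \cite{BK} is always a union of spheres (Theorem \ref{thm:sphere}). As a consequence, the ordinary WH apparent horizon is a union of spheres whenever no area element outside it is contracting (Corollary \ref{cor:white}).
\item For a WH apparent horizon of genus $\gamma\geq1$ and area $A$, the infimum of the required pointwise violation of the DEC is exactly $(\gamma-1)/(2A)$. For a torus, an arbitrarily small violation in an arbitrarily thin layer is enough, at fixed area and mass (Theorem \ref{thm:cost}).
\item For every closed orientable surface $\Sigma$, the sequence $S^2\to\Sigma\to\varnothing$ occurs in a globally hyperbolic metric on $\R^4$ which starts from any given Kerr BH (Theorem \ref{thm:transition}). No surgery on the spacetime is needed.
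\end{enumerate}

The closest precedent of the first result is the theorem of Meeks, Simon and Yau \cite{MSY}, in the form given by Huisken and Ilmanen \cite{HI}, that outermost minimal surfaces are spheres. This is the time-symmetric case, and we reduce the general case to it by means of Eichmair's existence theorem \cite{eich}. Eichmair, Galloway and Pollack \cite{EGP} extended \cite{MSY} in another direction, to the topology of slices without immersed marginally outer trapped surfaces. The lower bound in the second result is known \cite{gibb,wool,gall2}. What we add is that it is sharp for outermost horizons in asymptotically flat slices.

Section \ref{sec:why} contains the definitions and the proof that the outermost horizon is spherical. Section \ref{sec:euler} relates the Euler characteristic of the WH to the violation of the DEC. The spacetime containing the transition is built in Section \ref{sec:trans}, and Section \ref{sec:concl} discusses the results.

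\section{Why the outermost horizon stays spherical}
\label{sec:why}
A \emph{slice} $(M,g,k)$ is a smooth, connected, orientable, complete Riemannian $3$-manifold with a smooth symmetric tensor $k$. We assume that the complement of a compact set is $\R^3$ minus a ball, on which $g_{ij}-\delta_{ij}=O(r^{-1})$ and $k_{ij}=O(r^{-2})$, with the corresponding decay of derivatives. In a spacetime, $k$ is the second fundamental form with respect to the future unit normal $n$, with the sign for which $k>0$ means expansion. We use geometric units and \emph{define} the effective energy and momentum densities by
\begin{equation}\label{eq:constraints}
16\pi\mu=R_g+(\tr k)^2-|k|^2,\qquad 8\pi J=\dv\big(k-(\tr k)g\big).
\end{equation}
The DEC on the slice is the inequality $\mu\geq|J|$. We do not assume it.

A \emph{domain} is a nonempty compact $3$-dimensional submanifold of $M$ with $C^2$ boundary, possibly disconnected. Let $\nu$ be the outward unit normal of its boundary, $H$ the mean curvature (positive for a Euclidean ball), and $P$ the trace of $k$ on the tangent plane. Then
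\begin{equation}
\theta_\pm=H\pm P
\end{equation}
are the expansions of the outgoing null normals $\nu\pm n$, which point to the future and to the past respectively.

\begin{definition}[Horizons]
A domain is \emph{black} if $\theta_+\leq0$ on its boundary, and \emph{white} if $\theta_-\leq0$ on its boundary. It is \emph{generalized trapped} \cite{BK} if at each boundary point at least one of these inequalities holds, that is, if $H\leq|P|$. A domain is the \emph{largest} of its class if it contains all the others. The \emph{BH horizon}, the \emph{WH horizon} and the \emph{outermost horizon} are the boundaries of the largest black, white and generalized trapped domain, respectively.
\end{definition}

The first two are the usual apparent horizons. The third encloses both, and is the only one of the three which is invariant under time reversal. We use three known facts, none of which requires an energy or curvature condition.

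\begin{itemize}
\item[(F1)] If a slice contains a black (white) domain, it contains a largest one. Its boundary is smooth, satisfies $\theta_+=0$ ($\theta_-=0$), and is stable \cite{AM}.
\item[(F2)] If a slice contains a generalized trapped domain, it contains a largest one. Its boundary is of class $C^{2,\alpha}$ and satisfies $H=|P|$ \cite{eich}.
\item[(F3)] A domain with smooth minimal boundary is contained in a domain whose boundary is a finite union of smooth minimal spheres \cite{MSY,HI}.
\end{itemize}

Fact (F3) is read off from Lemma 4.1 of \cite{HI} as follows. Let $\mathcal K$ be the closure of the union of all closed immersed minimal surfaces in $M$, together with the bounded components of its complement. This set is compact. The lemma states that its topological boundary is a smooth embedded minimal surface, and that the metric completion of $M\setminus\mathcal K$ is $\R^3$ minus finitely many open balls with disjoint closures. The closure of the interior of $\mathcal K$ is then the domain required in (F3).

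\begin{theorem}\label{thm:sphere}
Every component of the outermost horizon of a slice is a sphere.
\end{theorem}

\begin{proof}
The idea is that the outermost horizon does not depend on what lies behind it. We place a minimal surface just behind it, and show that the spheres given by (F3) have to fit in the gap.

Let $\Omega$ be the largest generalized trapped domain, $\Sigma=\partial\Omega$, and let $E$ be the closure of $M\setminus\Omega$. The set $E$ is connected, since adding a bounded component of $E$ to $\Omega$ would give a larger generalized trapped domain.

Choose a smooth surface $\Sigma'$ in the interior of $\Omega$ which is a graph over $\Sigma$ in a collar neighbourhood. The closed region $C$ between $\Sigma'$ and $\Sigma$ has one component $C_i\cong\Sigma_i\times[0,1]$ for each component $\Sigma_i$ of $\Sigma$. Discard the part of $\Omega$ behind $\Sigma'$, and attach a handlebody to each component of $\Sigma'$. If $V$ is the union of these handlebodies, we obtain the manifold
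\begin{equation}
\hat M=E\cup C\cup V .
\end{equation}
By a partition of unity, choose smooth data $(\hat g,\hat k)$ on $\hat M$ which agree with $(g,k)$ near $E$, and for which $\hat g$ is a product near $\Sigma'$. Then $(\hat M,\hat g,\hat k)$ is a slice, and $\partial V=\Sigma'$ is minimal.

The domain $\hat\Omega=C\cup V$ has boundary $\Sigma$, so it is generalized trapped. By (F2), $\hat M$ has a largest generalized trapped domain $D\supset\hat\Omega$. Its boundary lies in $E$, where the data have not been changed. Hence $\Omega\cup(D\cap E)$ is a generalized trapped domain of $M$, and it must equal $\Omega$. Therefore $D=\hat\Omega$.

By (F3), $V$ lies in a domain $V^*\subset\hat M$ bounded by minimal spheres. On $\partial V^*$ we have $H=0\leq|P|$, whatever $\hat k$ is. Thus $V^*$ is generalized trapped, and
\begin{equation}
V\subset V^*\subset\hat\Omega,\qquad \partial V^*\subset C.
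\end{equation}

Fix $i$. Take an arc from the interior of $V$ to the interior of $E$ which meets $C$ only in $C_i$ and is transverse to $\partial V^*$. It starts inside $V^*$ and ends outside, so it crosses one of the spheres of $\partial V^*\cap C_i$ an odd number of times. The endpoints of the arc are not in $C_i$. By the homotopy invariance of the intersection number mod $2$, this sphere is not contractible in $C_i$. Hence $\pi_2(\Sigma_i)=\pi_2(C_i)\neq0$. The only closed orientable surface with this property is the sphere.
\end{proof}

The proof uses only the data near $E$, the inequality $H\leq|P|$ on $\Sigma$, and the absence of any other such surface enclosing $\Sigma$. The conclusion therefore holds even if the deep interior is singular or has no metric description.

\begin{corollary}\label{cor:white}
If a WH horizon has a component of positive genus, the outermost horizon which encloses it has a point where $\theta_+=0<\theta_-$. In particular, if $k$ has nonnegative trace on every tangent $2$-plane on and outside a WH horizon, that horizon is a union of spheres. The time-reversed statements hold for a BH horizon.
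\end{corollary}

\begin{proof}
Let $W$ be the largest white domain, so that $W\subset\Omega$. If $P\geq0$ on $\partial\Omega$, then $H=P$ there and $\Omega$ is white. In this case $W=\Omega$, and Theorem \ref{thm:sphere} applies to $\partial W$. Otherwise $P<0$ at some point of $\partial\Omega$. At that point $H=-P$, so $\theta_+=0$ and $\theta_-=-2P>0$.
\end{proof}

Thus a toroidal WH is always enclosed by spheres which still have a black part. To locate the horizons in the examples below we use the standard comparison principle.

\begin{lemma}\label{lem:touch}
Let the restriction of a smooth function $f$ to a domain $D$ have a local maximum at $x$, with $df(x)\neq0$. Then $x\in\partial D$, and the expansions $\theta_\pm$ of $\partial D$ at $x$ are at least those of the level set of $f$ through $x$, oriented by $\nabla f$.
\end{lemma}

\begin{proof}
Since $df(x)\neq0$, the point is on the boundary, and $\nabla f=|\nabla f|\nu$ there. The two surfaces thus have the same $P$. If $H_f$ is the mean curvature of the level set, then at $x$ we have $0\geq\Delta_{\partial D}f=|\nabla f|\,(H_f-H_{\partial D})$.
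\end{proof}

\section{The cost of the Euler characteristic}
\label{sec:euler}
We first recall what Hawking's argument gives for a WH. Let $\Sigma$ be a component of the WH horizon, with genus $\gamma$, area $A$, Gauss curvature $K$ and second fundamental form $\mathrm{II}$. Stability means that the variation $\delta_{\varphi\nu}\theta_-$ is nonnegative for some function $\varphi>0$. The variation formula \cite{GS,AMS}, with $k$ replaced by $-k$, reads
\begin{equation}
\varphi^{-1}\delta_{\varphi\nu}\theta_-=\dv_\Sigma Y-|Y|^2+K-8\pi\big(\mu-J(\nu)\big)-\tfrac12\big|\mathrm{II}-k|_\Sigma\big|^2,
\end{equation}
where $Y=-k(\nu,\cdot)^\top-\nabla\log\varphi$. Integration gives $2\pi\chi(\Sigma)\geq8\pi\int_\Sigma(\mu-|J|)$, with the same sign as for a BH. Since $\chi=2-2\gamma$,
\begin{equation}\label{eq:lower}
\max_\Sigma\,(|J|-\mu)\geq\frac{\gamma-1}{2A}.
\end{equation}
This is a form of the bound of Gibbons and Woolgar \cite{gibb,wool}. For $\gamma=1$, Galloway's rigidity theorem \cite{gall1,gall2} adds that the DEC cannot hold in a whole neighbourhood of $\Sigma$.

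The bound \eqref{eq:lower} is local. One might expect a larger violation to be needed somewhere in order to fill in the horizon, join it to an asymptotically flat end, and keep it outermost among white surfaces. This is not the case.

\begin{theorem}\label{thm:cost}
Given $\gamma\geq1$ and $A>0$, there is $m_0$ with the following property. For all $m\geq m_0$ and $\varepsilon>0$ there is a slice $(\R^3,g,k)$, equal outside a compact set to the static Schwarzschild slice of mass $m$, whose WH horizon is connected and has genus $\gamma$ and area $A$, and on which
\begin{equation}\label{eq:upper}
|J|-\mu\leq\frac{\gamma-1}{2A}+\varepsilon\qquad\text{everywhere}.
\end{equation}
If $\gamma=1$, the DEC holds at every point at distance at least $\varepsilon$ from the horizon. The curvature of $g$ and the norm of $k$ stay bounded as $\varepsilon\to0$.
\end{theorem}

The proof uses three familiar devices. A large pure-trace $k$ produces positive energy on any manifold \cite{witt}. A horizon of one time orientation can be placed behind one of the opposite orientation \cite{bendov}. Finally, the Riccati equation below is the one which governs the width of bands of positive scalar curvature \cite{gromov}.

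\begin{proof}
We may assume that $\varepsilon$ is small.

\emph{The background.} Let $D\subset\{r<R\}\subset\R^3$ be a handlebody with boundary $\Sigma$ of genus $\gamma$. Let $h$ be a metric on $\Sigma$ with area $A$ and constant curvature $K=4\pi(1-\gamma)/A$. Choose a metric $g_0$ on $\R^3$ which is Euclidean for $r\geq R$ and equals $ds^2+h$ on a collar $\Sigma\times[-1,1]\subset\{r<R\}$, with $s>0$ outside $D$. Fix $\varrho<1/4$ smaller than the injectivity radius of $g_0$. Choose a constant $\lambda_0>0$ so large that
\begin{equation}\label{eq:lambda0}
R_{g_0}+6\lambda_0^2\geq0,\qquad 2\lambda_0>H\ \text{ on every geodesic sphere of radius }\varrho .
\end{equation}
Put $m_0=\lambda_0^2(R+2)^3$. None of these choices depends on $\varepsilon$.

\emph{The neck.} Let $\omega(s)$ be smooth, even and supported in $(-\varepsilon,\varepsilon)$, with $0\leq\omega\leq8\pi\varepsilon$ and $\omega(0)>0$. The solution of
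\begin{equation}
2\lambda_*'=3\lambda_*^2+\omega,\qquad\lambda_*(0)=0,
\end{equation}
is odd, is positive for $s>0$, and blows up at finite $s$. Since $\lambda_*(\varepsilon)=O(\varepsilon^2)$, it reaches $\lambda_0$ at some $s_0>\varepsilon$. Let $L=s_0+1$. Choose a smooth odd function $\xi$ with $0\leq\xi'\leq1$, $\xi(s)=s$ for $|s|\leq\varepsilon$, and $\xi(s)=s_0$ for $s\geq L$. Then $\lambda=\lambda_*\circ\xi$ has the sign of $s$, equals $\pm\lambda_0$ for $\pm s\geq L$, and satisfies
\begin{equation}\label{eq:riccati}
0\leq2\lambda'\leq3\lambda^2+\omega .
\end{equation}
Cut along $\Sigma$ and insert the product $\Sigma\times[-L,L]$, so that the collar becomes $|s|\leq L+1$. Call the resulting metric $g$, and let $D$ now denote the domain bounded by $\{s=0\}$. Extend $\lambda$ by $-\lambda_0$ on the inner side and by $\lambda_0$ on the outer side, and set $k=-\lambda g$ up to the sphere $r=R+2$.

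By \eqref{eq:constraints}, $16\pi\mu=R_g+6\lambda^2$ and $8\pi J=2\,d\lambda$. Away from the inserted neck, the DEC follows from \eqref{eq:lambda0}. On the neck, \eqref{eq:riccati} gives
\begin{equation}
8\pi(|J|-\mu)=2\lambda'-3\lambda^2-K\leq\frac{4\pi(\gamma-1)}{A}+\omega(s).
\end{equation}
This is \eqref{eq:upper}. For $\gamma=1$ the right-hand side vanishes when $|s|\geq\varepsilon$.

\emph{The end.} For $r\geq R$ choose a smooth nondecreasing function $\mathfrak m(r)$, equal to $\lambda_0^2r^3/2$ for $r\leq R+2$ and to $m$ for $r\geq R+3$. Take the data induced on $t=0$ by
\begin{equation}
-dt^2+\big(dr+\sqrt{2\mathfrak m(r)/r}\,dt\big)^2+r^2d\Omega^2 .
\end{equation}
They agree with the previous data for $R\leq r\leq R+2$. They have $J=0$ and $\mu=\mathfrak m'/(4\pi r^2)\geq0$, and the round spheres have $\theta_-=(2/r)(1+\sqrt{2\mathfrak m/r})>0$. For $r>\max(R+3,4m)$ this metric is part of the Schwarzschild exterior. There we bend the slice, through a spherically symmetric spacelike graph, until it coincides with a static slice. This is possible because the spacelike slopes at each $r$ form an interval. The bent part is vacuum, and its round spheres still have $\theta_->0$.

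\emph{The horizon.} The level sets of $s$ have $\theta_-=2\lambda(s)$, so $D$ is white. Let $W$ be any white domain. Lemma \ref{lem:touch}, applied to $r$, shows that $W$ does not meet $\{r\geq R\}$.

Let $U$ be the closed region between the surfaces $s=L+1/2$ and $r=R+1$. It is connected. For $x\in U$, let $Q_x$ be the closed geodesic ball of radius $\varrho$ about $x$. These balls lie where $g=g_0$ and $k=-\lambda_0g$. The set of $x\in U$ for which $Q_x\cap W=\varnothing$ is open in $U$ and contains the sphere $r=R+1$. It is also closed. Indeed, otherwise some $Q_x$ would touch $W$ from outside. With the normal pointing into the ball, $\partial Q_x$ has $\theta_-=2\lambda_0-H>0$, where $H$ is as in \eqref{eq:lambda0}, and this contradicts Lemma \ref{lem:touch}. Hence $W\cap U=\varnothing$.

If $W$ had points with $s>0$, Lemma \ref{lem:touch} at the maximum of $s$ would give $\theta_-\geq2\lambda(s)>0$. Therefore $W\subset D$, and the WH horizon is $\{s=0\}$. The bounds on the curvature and on $k$ hold because the neck is a fixed product metric on which $|\lambda|\leq\lambda_0$.
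\end{proof}

Together, \eqref{eq:lower} and Theorem \ref{thm:cost} give
\begin{equation}\label{eq:inf}
\inf\Big[A\,\sup_M\,(|J|-\mu)\Big]=\frac{\gamma-1}{2}=-\frac{\chi}{4}\qquad(\gamma\geq1),
\end{equation}
where the infimum is over all slices whose WH horizon has a component of genus $\gamma$ and area $A$. For the torus the infimum is zero and, by Galloway's theorem, it is not attained. In our examples the neck becomes long as $\varepsilon\to0$, and the WH lies inside a collapsing region. We now turn to a WH which survives after the BH has disappeared.

\section{The full transition}
\label{sec:trans}
Let $r_+=m+\sqrt{m^2-a^2}$ be the horizon radius of the Kerr metric, with $m>0$ and $|a|\leq m$.

\begin{theorem}\label{thm:transition}
Let $\Sigma$ be a nonempty closed orientable surface, possibly disconnected, and let $\varepsilon>0$. There is a smooth Lorentzian metric on $\R\times\R^3$, whose slices of constant $t$ are spacelike Cauchy surfaces, with the following properties.
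\begin{itemize}
\item[(a)] It is the Kerr metric for $r\geq r_++\varepsilon$ at all times, and for $r\geq r_+$ when $t\leq-1$.
\item[(b)] For $t\leq0$ the BH horizon is the sphere $r=r_+$. For $t>0$ there is no black domain.
\item[(c)] For $0\leq t\leq1$ the WH horizon is diffeomorphic to $\Sigma$. At all other times there is no white domain.
\end{itemize}
\end{theorem}

\begin{proof}
We write metrics in the form
\begin{equation}
-N^2dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad k=\frac{1}{2N}\big(\partial_tg-\mathcal L_\beta g\big).
\end{equation}
We use the shift to remove the BH, and then the lapse and a conformal factor to create the WH.

\emph{Step 1: a stationary background.} Take ingoing Kerr coordinates $(v,r,\vartheta,\varphi)$ and the time function $t=v-r$. For $r>r_+$, the spheres of constant $t$ and $r$ are Boyer--Lindquist spheres. Their area density is $\sqrt{\mathcal A}\sin\vartheta$, where
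\begin{equation}
\mathcal A=(r^2+a^2)^2-(r^2-2mr+a^2)\,a^2\sin^2\vartheta ,
\end{equation}
and $\partial_r\mathcal A=4r(r^2+a^2)-2(r-m)a^2\sin^2\vartheta>0$ for $r\geq r_+$. Their expansion along the normal to the Boyer--Lindquist slices vanishes, by stationarity and axial symmetry. Hence their expansion along any normal vector $X$ is $dr(X)\,\partial_r\mathcal A/(2\mathcal A)$, and this remains true at $r=r_+$ by continuity. In our slices they therefore have $H>0$, and the ratio $p=P/H$ equals $dr(n)/dr(\nu)$. Since
\begin{equation}
dr(\nu)^2-dr(n)^2=\frac{r^2-2mr+a^2}{r^2+a^2\cos^2\vartheta},
\end{equation}
we have $|p|<1$ for $r>r_+$. At $r=r_+$ we have $p=-1$, because $n+\nu$ is tangent to the future horizon.

Near $r=r_+$, transport the angular coordinates along the normals of the spheres, so that $g=f^2dr^2+h_r$. The condition $H>0$ says that the area form of $h_r$ has positive $r$-derivative. Extend $f$, this area form and the conformal class of $h_r$ separately to $0<r\leq r_+$. We can keep the derivative positive and arrange that $g=\kappa^2(dr^2+r^2d\Omega^2)$ near $r=0$, for a small constant $\kappa$. This gives a smooth metric on $\R^3$ in which all the spheres of constant $r$ have $H>0$.

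Extend $N>0$ and $\beta$ independently of $t$, with $N=1$ and $\beta=0$ near the centre, and keep the notation $p=P/H$. Choose the unit of length so that this Minkowskian region contains the ball $|x|\leq4$, in Cartesian coordinates $x$. We call this ball the \emph{core}.

\emph{Step 2: removing the BH.} Choose smooth functions $p_0,p_1,p_2$ on $\R^3$ which vanish on the core, equal $p$ for $r\geq r_++\varepsilon$, and satisfy:
\begin{itemize}
\item $p_0=p$ for $r\geq r_+$, and $p_0<1$ everywhere;
\item $p_1=-1$ at $r=r_+$, and $|p_1|<1$ elsewhere;
\item $|p_2|<1$ everywhere.
\end{itemize}
Let $\tilde p(t,\cdot)$ be a smooth family of convex combinations of them. We take it equal to $p_0$ for $t\leq-1$, to $p_1$ at $t=0$ and to $p_2$ for $t\geq1$. For $t\leq0$ it involves only $p_0$ and $p_1$. For $t>0$ it involves only $p_1$ and $p_2$, with positive weight on $p_2$.

Replace $\beta$ by $\beta-N(\tilde p-p)\nu$. On the spheres this adds $(\tilde p-p)H$ to $P$, so that
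\begin{equation}\label{eq:spheres}
\theta_\pm=(1\pm\tilde p)H .
\end{equation}
Thus $\theta_->0$ always. For $t\leq0$, $\theta_+$ vanishes at $r=r_+$ and is positive outside. For $t>0$ it is positive everywhere. Property (a) holds, and the core is still flat. All further changes are made inside the core.

\emph{Step 3: the shape of the WH.} Write $x=(y,z)\in\R^2\times\R$. The surface $\Sigma$ is the double of a smooth compact planar region $G\subset\{|y|<1\}$: a component of genus $\gamma$ is the double of a disc with $\gamma$ holes. Solve $\Delta q=1$ in $G$ with $q=0$ on $\partial G$. Then $q<0$ inside, and $\nabla q\neq0$ on $\partial G$ by the Hopf lemma. Extend $q$ smoothly to $\R^2$, positive outside $G$ and equal to $1$ for $|y|\geq1$. For $0<\delta\ll\tau\ll1$ define
\begin{equation}
u_\pm=\pm z+\tau q(y),\qquad u=\sigma(z)+\tau q(y),\qquad\sigma(z)=\sqrt{z^2+\delta^2}.
\end{equation}
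These functions satisfy
\begin{equation}\label{eq:sandwich}
\max(u_+,u_-)<u\leq\max(u_+,u_-)+\delta .
\end{equation}
The set $D=\{u\leq0\}$ and the shell $Z=\{|u|\leq3\delta\}$ are compact subsets of $\{|x|<2\}$. The boundary of $D$ is the double of $\{q\leq-\delta/\tau\}\cong G$, so $\partial D\cong\Sigma$.

Fix $c\in(0,1/2)$. The functions $u_\pm$ have no critical points, and their level sets have mean curvature $H_{u_\pm}=O(\tau)$. We take $\tau$ so small that $|H_{u_\pm}|<c$.

We claim that, for $\tau$ small and then $\delta$ small, $\nabla u\neq0$ and $H_u>0$ on $Z$. If $\nu_y=\tau\nabla q/|\nabla u|$ is the horizontal part of the unit normal, then
\begin{equation}\label{eq:Hu}
|\nabla u|\,H_u=\sigma''|\nu_y|^2+\tau\big[\Delta q-\nabla^2q(\nu_y,\nu_y)\big].
\end{equation}
On $Z$ we have $q\leq2\delta/\tau$, and hence $\Delta q\geq1/2$. Where $|\sigma'|\geq1/2$, we have $|\nabla u|\geq1/2$ and $|\nu_y|=O(\tau)$. The bracket is then positive, and $\sigma''>0$. Where $|\sigma'|\leq1/2$, we have $\sigma\leq2\delta$. It follows that $|q|\leq5\delta/\tau$, so $|\nabla q|\geq c_0$ for a constant $c_0>0$ which depends only on $q$. Moreover $0<|\nabla u|\leq1$ and $\sigma''=\delta^2/\sigma^3\geq1/(8\delta)$. The first term of \eqref{eq:Hu} is then at least $c_0^2\tau^2/(8\delta)$, while the second is $O(\tau)$. This proves the claim.

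\emph{Step 4: the metric in the core.} Choose $b\in(0,c)$ with $b<\min_ZH_u$. We use the following smooth functions with values in $[0,1]$:
\begin{itemize}
\item $\psi(x)$ equals $1$ for $|x|\leq2$ and $0$ for $|x|\geq3$;
\item $\zeta_1(u)$ equals $1$ for $|u|\leq\delta/2$ and $0$ for $|u|\geq\delta$;
\item $\zeta_2(u)$ is supported in $|u|<\delta/2$ and equals $1$ exactly at $u=0$;
\item $\alpha(t)$ is supported in $(-1,2)$ and equals $1$ exactly on $[0,1]$.
\end{itemize}
Let $T(t)$ be smooth and compactly supported, with $|T'|\leq1$ and $T'=1$ on $[-1,2]$. For a small $\eta\in(0,1)$ put
\begin{equation}
F_0=-c\,\psi+(b+c)\,\zeta_1(u),\qquad\phi=\tfrac12\eta\,T(t)F_0(x).
\end{equation}
Then $-c\leq F_0\leq b$, and $F_0=b$ on the support of $\zeta_2(u)$.

We take $e^{2\phi}dx^2$ as the spatial metric in the core, and from now on we compute mean curvatures in this metric. As $\eta\to0$, $\phi$ tends to zero in $C^1$, uniformly in $t$. We can therefore fix $\eta$ so that, at all times,
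\begin{equation}\label{eq:strict}
|H_{u_\pm}|<c,\qquad H_u>b\ \text{ on }Z,\qquad H>\tfrac12\ \text{ on the spheres }|x|=\text{const}\leq3 .
\end{equation}
Let $N_0(t,x)\in[\eta,1]$ be smooth, equal to $\eta$ on $[-1,2]\times\{|x|\leq3\}$, and equal to $1$ outside a compact subset of $\R\times\{|x|<4\}$. The metric in the core is
\begin{equation}\label{eq:core}
-\frac{N_0^2}{\Lambda^2}\,dt^2+e^{2\phi}dx^2,\qquad\Lambda=1+\alpha(t)\,\zeta_2(u)\,\frac{H_u-b}{b}\geq1 .
\end{equation}
It is smooth, and Minkowskian outside a compact set. Its $k$ is pure trace, so $P$ has the same value $\eta T'\Lambda F_0/N_0$ on every plane. For $t\notin[-1,2]$ this gives $|P|\leq c$. For $t\in[-1,2]$ it gives
\begin{equation}\label{eq:P}
P=F_0+\alpha\,\zeta_2(u)\,(H_u-F_0).
\end{equation}
In particular $P\geq-c$ throughout the core, and $P=0$ for $3\leq|x|\leq4$.

On the whole of $\R\times\R^3$, the lapse and the shift are bounded, and the spatial metrics are uniformly equivalent to a fixed complete one. Causal curves, parametrized by $t$, thus have bounded speed, and every slice is a Cauchy surface.

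\emph{Step 5: the horizons.} All the spheres about the origin in the core have $\theta_+>0$, by \eqref{eq:strict} and the bounds on $P$. Together with \eqref{eq:spheres} and Lemma \ref{lem:touch} applied to $r$, this proves (b).

Let $W$ be a white domain at time $t$. All the spheres from $|x|=2$ outwards have $\theta_->0$, so $W\subset\{|x|<2\}$. If $t\notin[-1,2]$, the smaller spheres also have $\theta_->0$, which is impossible. Hence \eqref{eq:P} holds. Put
\begin{equation}
\ell_1=\max_W\,\max(u_+,u_-),\qquad\ell_2=\max_Wu .
\end{equation}
At a point where $\ell_1$ is attained, Lemma \ref{lem:touch} applied to $u_+$ or $u_-$ gives $P\geq H_{u_\pm}>-c$. But $P=-c$ on $\{|u|\geq\delta,\ |x|\leq2\}$, so $|u|<\delta$ at this point. By \eqref{eq:sandwich}, $-2\delta<\ell_1<\delta$, and then $|\ell_2|<2\delta$.

Consequently $\ell_2$ is attained at a point of $Z$. There Lemma \ref{lem:touch} and \eqref{eq:P} give
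\begin{equation}
0\geq H_u-P=\big(1-\alpha(t)\,\zeta_2(\ell_2)\big)(H_u-F_0).
\end{equation}
The last factor is positive, so $\alpha(t)=\zeta_2(\ell_2)=1$. This means that $t\in[0,1]$ and $\ell_2=0$, that is, $W\subset D$. Conversely, for $t\in[0,1]$ equation \eqref{eq:P} gives $P=H_u$ on $\partial D$, so $D$ is white. This proves (c).
\end{proof}

For $\Sigma=T^2$ we obtain the sequence $S^2\to T^2\to\varnothing$ proposed in \cite{villani}, for apparent horizons, with every slice diffeomorphic to $\R^3$. For $0<t\leq1$ the outermost horizon is nevertheless a union of spheres. It has points with $\theta_+=0<\theta_-$, by Corollary \ref{cor:white}. It also has points with $\theta_-=0<\theta_+$, because there is no black domain. Horizons which are partly black and partly white therefore do occur.

The construction also shows that the sign hypothesis of Corollary \ref{cor:white} cannot be relaxed. Extend \eqref{eq:core} by Minkowski space and take $t=0$. The WH horizon is diffeomorphic to $\Sigma$ and lies in $\{|x|<2\}$, while $k$ is supported in $\{|x|\leq3\}$ and has trace at least $-c$ on every plane, with $c>0$ as small as we wish.

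\section{Discussion and conclusion}
\label{sec:concl}
Whether a BH to WH transition can change the topology of the horizon depends on which horizon is meant. The outermost one consists of spheres on every slice on which it exists, however strongly the energy conditions are violated. Only the number of its components can change. A WH is therefore spherical as soon as its horizon is the outermost one.

Until then, the WH horizon can have any genus. A torus is possible, although it is not forced, and it needs no change in the topology of space. Equation \eqref{eq:inf} gives a precise sense in which the value $\chi=0$ singled out in \cite{villani} is special. It is the only non-spherical value which can be reached with a violation of the DEC that is arbitrarily small on the scale set by the area of the horizon.

Our statements concern horizons of slices, not event horizons. These depend on the slicing, and the outermost generalized apparent horizon can extend beyond the event horizon when there is one \cite{CM}. The examples are kinematical: their stress-energy tensor is defined by the Einstein tensor and is not derived from a theory of quantum gravity. In Theorem \ref{thm:cost} the violation is nearly optimal but the WH lies inside a collapsing region. In Theorem \ref{thm:transition} no black domain remains, but we have no smallness estimate for the violation. We do not know whether a toroidal WH can have both an arbitrarily small violation, at fixed mass and area, and no black domain on the same slice.

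\end{document}
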